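\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hy}{\mathscr H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\Op}{\mathrm{Op}}
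\newcommand{\av}{\mathrm{av}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1:} {\it #2}.}

\begin{document}
\title[Maximal growth of Sobolev norms for the half-wave equation]{Sobolev norms for the cubic half-wave equation grow at most exponentially on the circle and subexponentially on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35Q55, 37K10, 47B35}
\keywords{Half-wave equation, growth of Sobolev norms, wave turbulence, cubic Szeg\H{o} equation, Hankel operators, Lax pair}

\begin{abstract}
We study the focusing and defocusing cubic half-wave equations
$$i\pa_tu=|D|u\pm|u|^2u$$
in one dimension, for solutions of arbitrary size which are bounded in the energy space. On the circle, we prove that every $H^s$-norm, $s>\frac12$, grows at most like $e^{Ct}$. The best previous bound was $e^{Ct^2}$. Recent examples of Chen show that the new bound is optimal for the defocusing equation and $\frac12<s<\frac32$. On the line, we prove that exponential growth never occurs. For all defocusing solutions, and for focusing solutions of small mass, we obtain the bound $\exp(Ct^{1-\kappa})$ with a universal $\kappa>0$. The proof rests on an approximate Lax pair along each light ray, whose defect is controlled for all times.
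\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of the cubic half-wave equation
\begin{equation}\label{hw}
\text{(Half-wave)}\quad
\begin{cases}
i\pa_tu=|D|u+\sigma|u|^2u\\
u_{|t=0}=u_0\in H^s(\X)
\end{cases},
\qquad (t,x)\in\R_+\times\X,\quad u(t,x)\in\C .
\end{equation}
Here $\X$ is the line $\R$ or the circle $\T=\R/2\pi\mathbb Z$, $D=-i\pa_x$, and $\sigma=1$ (defocusing) or $\sigma=-1$ (focusing). The linear flow has no dispersion, and \eqref{hw} has become a basic model for the transfer of energy to high frequencies in Hamiltonian equations. We ask how fast this transfer can be.

\subsection{The cubic half-wave equation}
For $s>\frac12$ the space $H^s$ is an algebra, so \eqref{hw} is locally well-posed in $H^s$. Higher regularity persists, and a solution can be continued as long as its $H^{\frac12}$-norm is bounded \cite{GG12,KLR}. The mass $\|u\|_{L^2}^2$, the momentum $(Du,u)$ and the energy
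$$\frac12\big\||D|^{\frac12}u\big\|_{L^2}^2+\frac\sigma4\|u\|_{L^4}^4$$
are conserved. Hence solutions are global and bounded in $H^{\frac12}$ if $\sigma=1$, and also if $\sigma=-1$ and the mass is small. On the line, the sharp condition is $\|u_0\|_{L^2}<\|Q\|_{L^2}$, where $Q$ is the ground state \cite{KLR}. No conservation law is available above $H^{\frac12}$.

\subsection{Growth of high Sobolev norms}
Bourgain \cite{Bo} asked whether the high Sobolev norms of a Hamiltonian dispersive equation can be unbounded, and at which rate. We refer to \cite{CKSTT,HPTV,Ch3} for the cubic Schr\"odinger equation. For \eqref{hw}, large growth over finite time intervals was obtained in \cite{GG12,Po13}. G\'erard, Lenzmann, Pocovnicu and Rapha\"el \cite{GLPR} then built a focusing two-soliton of small mass on the line whose $H^1$-norm grows by a large factor and stays large forever.

Unbounded orbits were found recently by Chen. On the line, he obtained power-like growth for a dense set of focusing data, and logarithmic growth along a sequence of times for generic data and both signs \cite{Ch1}. On the circle he proved the following.

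\begin{theorem}[\cite{Ch2}]\label{thmchen}
Let $\X=\T$, $\sigma=1$ and $M>0$. There is a global solution of \eqref{hw} with $\frac1{2\pi}\|u_0\|^2_{L^2}=M$ such that, for every $\frac12<s<\frac32$, $u\in\mathcal C(\R,H^s)$ and
$$\|u(t)\|_{H^s}=c_{M,s}\,e^{(2s-1)\sqrt{2M}\,t}(1+o(1))\quad\text{as }t\to+\infty,\qquad c_{M,s}>0 .$$
\end{theorem}

The known upper bounds are much larger. The energy estimate reads $\frac d{dt}\log\|u\|_{H^s}\lesssim\|u\|_{L^\infty}^2$, and $H^{\frac12}$ just fails to embed in $L^\infty$. The Brezis--Gallou\"et inequality \cite{BG} thus gives a double exponential bound. Thirouin \cite{Th} used a modified energy in the spirit of Ozawa and Visciglia \cite{OV} to prove, for smooth defocusing solutions on $\T$,
\begin{equation}\label{thirouin}
\|u(t)\|_{H^n}\leq Ce^{Ct^2},\qquad n=1,2,\dots
\end{equation}
This has remained the best general estimate. Whether it is optimal is one of the three open problems listed in \cite[Section 1.6]{GLPR}.

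\subsection{The Szeg\H{o} equation}
Discarding the negative frequencies in \eqref{hw} leads to the cubic Szeg\H{o} equation. G\'erard and Grellier \cite{GG10} showed that this equation has a Lax pair made of Hankel operators. Its turbulent solutions are studied in \cite{Po11,GG17,GP}. On the circle, the trace norm of the Hankel operator is conserved and controls the $L^\infty$-norm, so smooth solutions grow at most exponentially. Exponential growth does occur for some integrable variants \cite{Xu,Th2}.

No Lax pair is known for \eqref{hw}. The approximation theorems of \cite{GG12,Po13} link it to the Szeg\H{o} equation for small data and finite times only. We show that a part of the integrable structure can nevertheless be used for large solutions and for all times.

\subsection{Statement of the results}
We consider solutions $u\in\mathcal C([0,T],H^s(\X))$ of \eqref{hw} such that
\begin{equation}\label{apriori}
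\sup_{0\leq t\leq T}\|u(t)\|_{H^{\frac12}}\leq A .
\end{equation}
In the defocusing case, and in the focusing case with small mass, this holds for all $T$ with $A$ determined by the conservation laws.

\begin{theorem}[Exponential bound on the circle]\label{thmT}
Let $\X=\T$, $\sigma=\pm1$, $s>\frac12$ and $A>0$. There is $C=C(s,A)$ such that every solution satisfying \eqref{apriori} obeys
$$\|u(T)\|_{H^s}\leq(2+\|u_0\|_{H^s})^C\,e^{CT}.$$
\end{theorem}

\begin{theorem}[Subexponential bound on the line]\label{thmR}
There are universal constants $\kappa\in(0,1)$ and $m_0>0$ with the following property. Let $\X=\R$, $\sigma=\pm1$, $s>\frac12$ and $A>0$. There is $C=C(s,A)$ such that every solution satisfying \eqref{apriori} obeys the following bounds.

\noindent{\it 1. Defocusing case, or small mass}: if $\sigma=1$, or if $\|u_0\|_{L^2}\leq m_0$, then
$$\|u(T)\|_{H^s}\leq(2+\|u_0\|_{H^s})^C\exp\big(CT^{1-\kappa}\big).$$
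\noindent{\it 2. General case}: without any further assumption,
$$\|u(T)\|_{H^s}\leq(2+\|u_0\|_{H^s})^C\exp\Big(\frac{CT}{\log^\kappa(2+T)}\Big).$$
\end{theorem}

\subsection{Comments on the results}\

\noindent 1. {\it The maximal rate on the circle}. Let $\sigma=1$ and $\frac12<s<\frac32$. By Theorems \ref{thmchen} and \ref{thmT}, the number
$$\limsup_{t\to+\infty}\frac1t\log\|u(t)\|_{H^s(\T)}$$
is finite for every nonzero solution, and positive for some. The fastest growth is therefore exactly exponential, and \eqref{thirouin} is not optimal. The bound on this number depends on the datum only through its $H^{\frac12}$-norm. Theorem \ref{thmchen} is not used in our proofs.

\smallskip
\noindent 2. {\it The line and the circle differ}. In Theorem \ref{thmchen}, a bubble moving to the right concentrates under the action of a plane wave moving to the left. Our proof shows that exponential growth is possible only if the solution fails to be small, on average, along some light rays. On the line, flux identities exclude this. We do not optimize $\kappa$, and we do not claim that Theorem \ref{thmR} is sharp.

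\smallskip
\noindent 3. {\it Relation with earlier methods}. The matrix $G$ below is of the type used by Adamyan, Arov and Krein to parametrize the solutions of the Nehari problem, see \cite[Chapter 5]{Pe}. When $u$ has no negative frequencies, its evolution equation is a pointwise form of the Lax pair of \cite{GG10}; see \cite{Ma} for another pointwise formulation of the Szeg\H{o} equation. The matrix $\cK$ is gauge equivalent to the Kaup--Newell matrix \cite{KN}, with $t$ as the independent variable. Recovering the solution by analyticity in the spectral parameter is standard for integrable equations. The new point is that the defect caused by the negative frequencies can be computed and estimated without any smallness.

\smallskip
Two questions are left open here.
\begin{itemize}
\item What is the best value of $\kappa$ in the first part of Theorem \ref{thmR}?
\item Does that part hold for all focusing solutions with $\|u_0\|_{L^2}<\|Q\|_{L^2}$?
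\end{itemize}

\subsection{Strategy of the proof}
We follow the solution along one light ray at a time. We never try to bound $\|u(t)\|_{L^\infty}$ uniformly.

\step{1}{An approximate Lax pair} From the resolvent of the Hankel operator of $u(t)$ we build a $2\times2$ matrix $G(t,x,\lambda)$. It is holomorphic in $\lambda$ outside a fixed real segment, and the positive frequency part of $u$ is read from its expansion at $\lambda=\infty$. In the frame of the ray,
$$\pa_tG=\cK G+GY,$$
where $\cK$ is a polynomial in $\lambda$. The part of $Y$ which depends on $x$ is given by a Hankel operator whose symbol is the negative frequency part $u_-$ of $u$; see Proposition \ref{propLax}.

\step{2}{Control of the defect} The wave $u_-$ crosses the ray transversally, so $Y$ gains regularity after integration in time. We bound the solution of $\pa_tR=RY$ for $\lambda$ on a contour around the segment. On the line, the contour must be at a small distance $\delta$ from the segment, and we can only afford polynomial losses in $\delta^{-1}$ in the growth rate. This is achieved by a multiscale normal form; see Proposition \ref{propR}.

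\step{3}{A H\"older bound} The matrix $G(T)R(T)^{-1}G(0)^{-1}$ is entire in $\lambda$. Comparing two nearby rays by Cauchy's theorem, we bound a H\"older norm of $u(T)$; see Proposition \ref{propHolder}.

\step{4}{Conclusion} On the line, the solution is small on average along each ray (Proposition \ref{propdecay}), which allows us to take $\delta$ small. Finally, a modified energy bounds every Sobolev norm by a power of the H\"older norm (Proposition \ref{propenergy}).

\smallskip
Section \ref{secHankel} contains the estimates on Hankel operators. Steps 1, 2 and 3 are carried out in Sections \ref{secLax}, \ref{secdefect} and \ref{secHolder}, and Step 4 in Sections \ref{secdecay} and \ref{secenergy}. Appendix \ref{appres} contains a resolvent estimate in $L^q$.

\medskip
\noindent{\bf Notations}. We write $(f,g)=\Re\int f\bar g\,dx$, $f_-=\mathbf 1_{D<0}f$ and $f_+=f-f_-$. The symbol $\bar f_\pm$ stands for the conjugate of $f_\pm$. We fix an even $\chi\in\mathcal C_c^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and we set $P_{\leq M}=\chi(D/M)$. The letter $N$ ranges over $\{1,2,4,\dots\}$. We set $P_1=P_{\leq1}$, $P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq2$, $f_N=P_Nf$ and $\ell_N=1+\log N$. For a matrix, $|\cdot|$ is the operator norm.

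The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $s$ and $A$. The letter $k$ denotes a {\it universal} exponent, which may increase from line to line. We fix
\begin{equation}\label{exponents}
\beta=\min\Big(\frac15,\frac{2s-1}4\Big),\qquad\alpha=\frac\beta3,\qquad p=\frac4\alpha\geq60 .
\end{equation}
By continuity of the flow in $H^s$ and persistence of regularity, it suffices to prove the theorems when $u\in\mathcal C^\infty([0,T],H^n)$ for all $n$. We assume this, and \eqref{apriori}, from now on.

\section{Hankel operators along a light ray}\label{secHankel}

Fix $x_0\in\R$. In Sections \ref{secHankel}--\ref{secdecay} we replace $u(t,x)$ by $u(t,x_0+t+x)$. No constant will depend on $x_0$. The equation becomes
\begin{equation}\label{moving}
i\pa_tu=w+\sigma F,\qquad w:=2|D|u_-,\qquad F:=|u|^2u,
\end{equation}
that is,
\begin{equation}\label{split}
\pa_tu_+=-i\sigma F_+,\qquad(\pa_t-2\pa_x)u_-=-i\sigma F_- .
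\end{equation}
Functions on $\T$ are viewed as periodic functions on $\R$.

\subsection{Hardy spaces}
Let $\rho\in\{\frac12,\frac14,\dots\}$ be a parameter. Set
$$d\omega=\frac\rho\pi\frac{dx}{x^2+\rho^2},\qquad\|f\|_q=\|f\|_{L^q(\R,d\omega)},\qquad\la f\ra=\int_\R f\,d\omega .$$
Norms for the Lebesgue measure on $\X$ are always written $\|\cdot\|_{L^q}$. The map $x\mapsto\frac{x-i\rho}{x+i\rho}$ sends $\omega$ to the uniform measure on the unit circle. Let $\pi_+$ and $\pi_-$ be the projections onto the strictly positive and strictly negative Fourier modes on this circle. They are bounded on $L^q(d\omega)$ for $1<q<\infty$, and
$$f=\la f\ra+\pi_+f+\pi_-f,\qquad\overline{\pi_-f}=\pi_+\bar f.$$
The Hardy space $\Hy^q$ consists of the $f\in L^q(d\omega)$ without negative modes. If $f,g\in\Hy^2$, then $fg\in\Hy^1$ and $\la fg\ra=\la f\ra\la g\ra$. The space $\Hy^\infty$ consists of the traces of bounded holomorphic functions on the upper half-plane. In particular,
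\begin{equation}\label{holom}
u_+,\ \bar u_-,\ \bar w\in\Hy^\infty .
\end{equation}

For $b\in L^\infty(\R)$, the Hankel operator with symbol $b$ is
$$H_bf=\pi_-(bf),\qquad f\in\Hy^2 .$$
We use two classical results, see \cite[Chapter VI]{Ga}, \cite{AAK} and \cite[Chapters 1 and 4]{Pe}.
\begin{itemize}
\item[(H1)] (Nehari, Fefferman.) There is $\tilde b$ such that $H_b=H_{\tilde b}$ and $\|\tilde b\|_{L^\infty}\lesssim\|b\|_{BMO(\R)}$.
\item[(H2)] (Adamyan--Arov--Krein.) For $n\geq1$, there is $b'\in L^\infty$ such that $H_{b'}$ has rank at most $n$ and $\|b-b'\|_{L^\infty}$ is the $(n+1)$-th singular value of $H_b$. In particular, $\|b-b'\|_{L^\infty}\leq n^{-\frac12}\|H_b\|_{HS}$, where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.
\end{itemize}
We have $\pi_-f=(x+i\rho)\big(\frac f{x+i\rho}\big)_-$. Hence, if $b$ is smooth and bounded with all its derivatives, and $f\in\Hy^2$, then $H_bf$ is the smooth function
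\begin{equation}\label{kernel}
H_bf(x)=\frac i{2\pi}\int_\R\frac{b(y)-b(x)}{y-x}\,\frac{x+i\rho}{y+i\rho}\,f(y)\,dy .
\end{equation}

\subsection{Admissible functions}

\begin{definition}[Admissible function]
A function is admissible if it is a polynomial without constant term in $u_\pm,\bar u_\pm,F_\pm,\bar F_\pm$, whose degree and coefficients are universal.
\end{definition}

Only finitely many such functions will occur. Three of them play a special role:
\begin{equation}\label{defvj}
v^{(j)}=u_-\,(\bar u_-)^j,\qquad j=0,1,2 .
\end{equation}
By \eqref{split}, $(\pa_t-2\pa_x)v^{(j)}$ is admissible.

\begin{lemma}[Dyadic bounds and transversality]\label{lemadm}
If $v$ is admissible, then, uniformly in $t\in[0,T]$ and $2\leq q<\infty$,
\begin{equation}\label{adm}
N^{\frac12}\|v_N\|_{L^2}+\|v_N\|_{L^\infty}\lesssim\ell_N^k,\qquad\|v\|_q\lesssim(q+|\log\rho|)^k .
\end{equation}
If $v$ is one of the functions \eqref{defvj} and $I\subset[0,T]$ is an interval with $|I|\leq1$, then
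\begin{equation}\label{transv}
\sup_{x\in\R}\|\pa_x^mv_N(\cdot,x)\|_{L^2(I)}\lesssim N^{m-\frac12}\ell_N^k
\end{equation}
for $m=0,1,2$, and also for $m=-1$ if $N\geq2$.
\end{lemma}

\begin{proof}
The bound $\|v_N\|_{L^2}\lesssim N^{-\frac12}\ell_N^k$ holds for $u$. It is preserved by conjugation and by $v\mapsto v_\pm$. By Bernstein's inequality, it implies $\|v_N\|_{L^\infty}\lesssim\ell_N^k$ and $\|P_{\leq N}v\|_{L^\infty}\lesssim\ell_N^{k+1}$. It is therefore preserved by products, with a larger $k$, because
$$\|P_N(v\tilde v)\|_{L^2}\lesssim\sum_{N'\geq N/8}\big(\|v_{N'}\|_{L^2}+\|\tilde v_{N'}\|_{L^2}\big)\ell_{N'}^{k+1}.$$
Next, $\|v_N\|_2\lesssim\rho^{-\frac12}\|v_N\|_{L^2}$ in both geometries. Hence $\|v_N\|_q\lesssim\min(1,(N\rho)^{-\frac1q})\ell_N^k$, and summing over $N$ completes the proof of \eqref{adm}.

For \eqref{transv}, let $r=(\pa_t-2\pa_x)v$ and $t_0=\inf I$. Then
$$v_N(t,x)=v_N(t_0,x+2(t-t_0))+\int_{t_0}^tr_N(t',x+2(t-t'))\,dt' .$$
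We apply $\pa_x^m$, and use Minkowski's inequality and \eqref{adm} for $v$ and $r$.
\end{proof}

\subsection{Pointwise estimates}
For $|x|\leq\rho$, we have $\frac{|x+i\rho|}{|y+i\rho|}dy\lesssim(\rho+|y-x|)\,d\omega(y)$. Thus \eqref{kernel} gives
\begin{equation}\label{ptw}
|H_bf(x)|\lesssim\int_\R|b(y)-b(x)|\Big(1+\frac\rho{|y-x|}\Big)|f(y)|\,d\omega(y),\qquad|x|\leq\rho .
\end{equation}
Set $\theta_N(z)=\min(1,N|z|)(1+\rho/|z|)$. Then $\theta_N(z)\leq1+\rho\min(N,|z|^{-1})$ and $\theta_N(z)\leq(N|z|)^{\frac12}+N\rho$. Since $d\omega\leq dy/\rho$, we obtain
\begin{equation}\label{theta}
\theta_N\leq1+\rho N,\qquad\|\theta_N(\cdot-x)\|_{\frac q{q-1}}\lesssim N^{\frac1q}\ \ (q=4,p),\qquad\la\theta_N\ra\lesssim(N\rho)^{\frac12}\ \ (N\rho\leq1).
\end{equation}

\begin{lemma}[Fixed time bounds]
Let $b$ be bounded with spectrum in $[-2N,2N]$, let $f\in\Hy^2$ and $|x|\leq\rho$. Then
\begin{align}
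|H_bf(x)|&\lesssim(1+\rho N)\|b\|_{L^\infty}\|f\|_1,\label{fix1}\\
|H_bf(x)|&\lesssim N^{\frac1p}\|b\|_{L^\infty}\|f\|_p,\label{fixp}\\
|\pa_xH_bf(x)|&\lesssim\rho^{-1}N^2\|b\|_{L^\infty}\|f\|_1.\label{fixd}
\end{align}
\end{lemma}

\begin{proof}
By Bernstein's inequality, the kernel in \eqref{ptw} is $O(\|b\|_{L^\infty}\theta_N(y-x))$. So \eqref{fix1} and \eqref{fixp} follow from \eqref{theta}. When we differentiate \eqref{kernel}, this bound on the kernel is multiplied by $N$ if the derivative falls on the difference quotient, and by $\rho^{-1}$ if it falls on $x+i\rho$. This gives \eqref{fixd}.
\end{proof}

\begin{lemma}[Bounds along the ray]
Let $v$ be one of the functions \eqref{defvj}, let $I\subset[0,T]$ be an interval with $|I|\leq1$, and let $f\in\mathcal C(I,\Hy^4)$. Then
\begin{align}
\|H_{v_N}f(\cdot,x)\|_{L^2(I)}&\lesssim N^{-\frac15}\sup_I\|f\|_4,&&|x|\leq\rho,\label{ray4}\\
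\|H_{\pa_x^mv_N}f(\cdot,0)\|_{L^2(I)}&\lesssim\rho^{\frac12}N^{m+\frac12}\ell_N^k\sup_I\|f\|_1,&&N\rho>1,\ m\in\{-1,0\},\label{ray1}\\
\|H_{v_N}1(\cdot,0)\|_{L^2(I)}&\lesssim\rho^{\frac12}\ell_N^k,&&N\rho\leq1.\label{ray0}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{transv}, the kernel in \eqref{ptw} with $b=v_N$ has $L^2(I)$-norm $O(N^{-\frac12}\ell_N^k\theta_N(y-x))$. H\"older's inequality in $y$, Minkowski's inequality (note that $\frac43\leq2$) and \eqref{theta} give \eqref{ray4} and \eqref{ray0}.

For \eqref{ray1}, let $b=N^{-m}\pa_x^mv_N$ and $\Delta(t,y)=(b(t,y)-b(t,0))/y$. By \eqref{transv},
$$\|\Delta(\cdot,y)\|_{L^2(I)}+N^{-1}\|\pa_y\Delta(\cdot,y)\|_{L^2(I)}\lesssim N^{-\frac12}\ell_N^k\min(N,|y|^{-1}).$$
Hence
$$\int_I\sup_y|\Delta|^2\,dt\leq2\|\Delta\|_{L^2(I\times\R)}\|\pa_y\Delta\|_{L^2(I\times\R)}\lesssim N\ell_N^{2k}.$$
By \eqref{ptw}, $|H_bf(0)|\lesssim(\|b\|_{L^\infty}+\rho\sup_y|\Delta|)\|f\|_1$. It remains to note that $1+\rho N^{\frac12}\leq2(\rho N)^{\frac12}$.
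\end{proof}

\section{The approximate Lax pair}\label{secLax}

\subsection{The matrix $G$}
On $X_q=\pi_+L^q(d\omega)\times\pi_-L^q(d\omega)$, consider the complex linear operator
$$\cH\binom f{\tilde f}=\binom{\pi_+(u\tilde f)}{\pi_-(\bar uf)} .$$
It is self-adjoint on $X_2$, whose Hermitian product we denote by $(\cdot|\cdot)$. Its second component is $H_{\bar u}f$. Its first component is the conjugate of $H_{\bar u}$ applied to the conjugate of $\tilde f$. Also, $\overline{\pi_+u}=H_{\bar u}1$. Since $H^{\frac12}(\X)\subset BMO(\R)$, (H1) provides a number $a=a(s,A)\geq1$, independent of $\rho$, such that
\begin{equation}\label{defa}
\|\cH\|_{X_q\to X_q}+\|\pi_+u\|_q\leq a,\qquad q\in\{2,4,p\},\quad t\in[0,T].
\end{equation}

For $\lambda\in\C\setminus[-a,a]$ we define
\begin{equation}\label{defG}
G(t,x,\lambda)=\Id+(\lambda-\cH)^{-1}U,\qquad U=\begin{pmatrix}0&\pi_+u\\ \pi_-\bar u&0\end{pmatrix},
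\end{equation}
where the resolvent acts on each column. Let $g$ and $\tilde g$ be the two rows of $G$, and let $e_1=(1,0)$, $e_2=(0,1)$. Then $(g,\tilde g)$ is the unique solution in $L^2(d\omega)$ of
\begin{equation}\label{rows}
g=e_1+\lambda^{-1}\pi_+(u\tilde g),\qquad\tilde g=e_2+\lambda^{-1}\pi_-(\bar ug).
\end{equation}
By \eqref{rows} and \eqref{kernel}, $G$ is smooth in $(t,x)$ and holomorphic in $\lambda$. For each $(t,x)$,
\begin{equation}\label{infinity}
G=\Id+\lambda^{-1}U+O(|\lambda|^{-2})\quad\text{as }\lambda\to\infty,
\end{equation}
where the constant in the remainder plays no role. For a matrix function $M$ of $\lambda$, set
$$M^\sharp(\lambda)=J\,\overline{M(\bar\lambda)}\,J,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Uniqueness in \eqref{rows} shows that $G^\sharp=G$. Finally, let
\begin{equation}\label{defPsi}
\eta=(\eta_1,\eta_2)=\bar ug-\lambda\tilde g,\qquad\Psi=\binom g\eta=SG,\qquad S=\begin{pmatrix}1&0\\ \bar u&-\lambda\end{pmatrix}.
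\end{equation}
By \eqref{rows}, the entries of $\Psi$ belong to $\Hy^2$, and $\la g\ra=e_1$.

\begin{lemma}[The determinant]\label{lemdet}
The function $d=\det\Psi=-\lambda\det G$ does not depend on $x$. Moreover $d=\la\eta_2\ra$ and $|d|\geq\operatorname{dist}(\lambda,[-a,a])$.
\end{lemma}

\begin{proof}
We have $\det G=-\lambda^{-1}\det\Psi\in\Hy^1$. Since $G^\sharp=G$, the conjugate of $\det G$ belongs to $\Hy^1$ too. So $d$ is constant, and $d=\det\la\Psi\ra=\la\eta_2\ra$. Let $e\in X_2$ be the second column of $U$. Then
$$-d=\lambda-\la\bar uG_{12}\ra=\lambda-\big((\lambda-\cH)^{-1}e\,\big|\,e\big).$$
The operator $\widehat\cH(z,f)=((f|e),ze+\cH f)$ is self-adjoint on $\C\times X_2$, with norm at most $a$. It satisfies
$$(\lambda-\widehat\cH)\big(1,(\lambda-\cH)^{-1}e\big)=(-d,0),$$
and the lower bound follows.
\end{proof}

\subsection{Estimates on a contour}
We introduce a second parameter $\delta$ and a positively oriented contour $\Gamma$:
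\begin{align*}
&\text{if }\X=\T:&&\delta=1,&&\Gamma=\{|\lambda|=a+1\};\\
&\text{if }\X=\R:&&0<\delta\leq1,&&\Gamma=\{\operatorname{dist}(\lambda,[-a,a])=\delta\}.
\end{align*}
In both cases $\Gamma$ is invariant under conjugation, has length $O(1)$, and
\begin{equation}\label{contour}
\delta\leq|\lambda|\lesssim1,\qquad|d|\geq\delta,\qquad|\Im\lambda^2|\lesssim\delta\qquad\text{on }\Gamma .
\end{equation}
From now on, all estimates are uniform in $\lambda\in\Gamma$ and $t\in[0,T]$. We set
$$\cL=\delta^{-1}+|\log\rho|,\qquad\mu(t)=\rho+\|u(t)\|_2 .$$
By \eqref{adm}, $\mu\lesssim\cL^k$. The resolvent satisfies
\begin{equation}\label{resolvent}
\|(\lambda-\cH)^{-1}\|_{X_2\to X_2}\leq\delta^{-1},\qquad\|(\lambda-\cH)^{-1}\|_{X_q\to X_q}\leq e^{C\delta^{-3}}\quad(q=4,p).
\end{equation}
The first bound follows from self-adjointness. On the circle, the second follows from \eqref{defa} and the Neumann series. On the line, it is proved in Appendix \ref{appres}.

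\begin{lemma}[Bounds on $G$]\label{lemG}
We have $\|G\|_p+\|\pa_tG\|_4\leq e^{C\cL^3}$. If $v$ is admissible or $v=1$, then
\begin{equation}\label{polyG}
\|v(G-\Id)\|_2\lesssim\cL^k\mu,\qquad\|v\,\pa_tG\|_2\lesssim\cL^k .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\|f\|_4\leq e^{C\cL^3}$ and $\|f\|_2\lesssim B$, where $B\geq\rho$. H\"older's inequality and \eqref{adm} with $q=4\cL^3$ give
\begin{equation}\label{interp}
\|vf\|_2\leq\|v\|_q\|f\|_2^{1-\frac4q}\|f\|_4^{\frac4q}\lesssim\cL^kB,
\end{equation}
because $B^{-\frac4q}\leq e$. By \eqref{defG} and \eqref{resolvent}, $\|G\|_p\leq e^{C\cL^3}$ and $\|G-\Id\|_2\lesssim\delta^{-1}\mu$. So \eqref{interp} gives the first bound in \eqref{polyG}.

We now differentiate \eqref{rows} in time. By \eqref{holom}, $\pi_-(\bar wg)=0$ and $\pi_+(w\tilde g)=0$. Hence the linear term of \eqref{moving} drops out:
$$\pa_tG=i\sigma(\lambda-\cH)^{-1}\binom{-\pi_+(F\tilde g)}{\pi_-(\bar Fg)} .$$
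We know that $\|FG\|_2\lesssim\cL^k$ and $\|FG\|_4\leq\|F\|_8\|G\|_8\leq e^{C\cL^3}$. The bounds on $\pa_tG$ follow from \eqref{resolvent} and \eqref{interp}.
\end{proof}

\subsection{The evolution of $G$}
Let
$$\cK=-i\sigma\begin{pmatrix}|u|^2+\frac{\lambda^2}2&-\lambda u\\ \lambda\bar u&-|u|^2-\frac{\lambda^2}2\end{pmatrix},\qquad
\Omega=\frac{i\sigma\lambda^2}2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
Since $G$ is invertible, we may define the {\it defect} $Y(t,x,\lambda)$ by
\begin{equation}\label{defY}
\pa_tG=\cK G+GY .
\end{equation}
We also set
\begin{equation}\label{defN}
\cN=\Psi^{-1}E\Psi=\frac1d\begin{pmatrix}\eta_1\eta_2&\eta_2^2\\-\eta_1^2&-\eta_1\eta_2\end{pmatrix}.
\end{equation}
The next identity is the key to the proof.

\begin{proposition}[Structure of the defect]\label{propLax}
For $\lambda\in\Gamma$ and all $(t,x)$,
\begin{equation}\label{structure}
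Y=\la Y\ra+Y^-+(Y^-)^\sharp,\qquad Y^-:=i\sigma H_{u_-}\cN,
\end{equation}
and
\begin{equation}\label{meanY}
|\la Y\ra-\Omega|\lesssim\sup_{\lambda\in\Gamma}\|u\cN\|_1 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{moving}, $\pa_t\bar u=i\bar w+i\sigma|u|^2\bar u$. Therefore
$$\pa_tS+S\cK=\begin{pmatrix}-i\sigma(|u|^2+\frac{\lambda^2}2)&i\sigma\lambda u\\ i\bar w+\frac{i\sigma\lambda^2}2\bar u&-\frac{i\sigma\lambda^3}2\end{pmatrix}=(B-i\sigma uE)S,\qquad
B:=-\Omega+\begin{pmatrix}0&0\\ i\bar w&0\end{pmatrix}.$$
Thus $\pa_t\Psi=(B-i\sigma uE)\Psi+\Psi Y$, that is,
\begin{equation}\label{Yformula}
Y=\Psi^{-1}(\pa_t\Psi-B\Psi)+i\sigma u\,\cN .
\end{equation}
By Lemmas \ref{lemdet} and \ref{lemG}, the entries of $\Psi$, $\Psi^{-1}$ and $\pa_t\Psi$ belong to $\Hy^4$. By \eqref{holom}, those of $B$ belong to $\Hy^\infty$. So the first term of \eqref{Yformula} has entries in $\Hy^2$, and so has $u_+\cN$. This shows that $\pi_-Y=Y^-$. Since $G^\sharp=G$ and $\cK^\sharp=\cK$, we have $Y^\sharp=Y$, and hence $\pi_+Y=(Y^-)^\sharp$. This proves \eqref{structure} almost everywhere, and then everywhere by continuity.

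The mean of the first term of \eqref{Yformula} is $\la\Psi\ra^{-1}(\pa_t\la\Psi\ra-\la B\ra\la\Psi\ra)$. The first rows of $\la\Psi\ra$ and $\la\Psi\ra^{-1}$ are equal to $e_1$ at all times. So the first row of this mean is that of $\Omega$. This proves \eqref{meanY} for the first row. The second row follows from $Y^\sharp=Y$ and $\Omega^\sharp=\Omega$.
\end{proof}

The matrix $\cN$ contains $\bar u_-$, which oscillates rapidly along the ray. We move these factors into the symbol.

\begin{lemma}[Slow coefficients]\label{lemslow}
There are matrices $f_0,f_1,f_2$ with entries in $\Hy^4$ such that
\begin{equation}\label{Yslow}
Y^-=\sum_{j=0}^2H_{v^{(j)}}f_j
\end{equation}
and
\begin{equation}\label{fbounds}
\|f_j\|_4\leq e^{C\cL^3},\qquad\|f_j\|_1+\|\pa_tf_j\|_1\lesssim\cL^k,\qquad\|f_j-\la f_j\ra\|_1\lesssim\cL^k\mu .
\end{equation}
Moreover, $|\la Y\ra-\Omega|\lesssim\cL^k\mu$.
\end{lemma}

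\begin{proof}
Let $\eta'=\eta-\bar u_-g=\bar u_+g-\lambda\tilde g$. Its entries belong to $\Hy^p$. Substituting $\eta=\eta'+\bar u_-g$ in \eqref{defN}, we get $i\sigma\cN=\sum_j(\bar u_-)^jf_j$, where the entries of $d\,f_j$ are quadratic forms in $(g,\eta')$ with universal coefficients. This gives \eqref{Yslow}.

We use Lemma \ref{lemG}, together with $\pa_tu_+=-i\sigma F_+$ and $\|u_+-\la u_+\ra\|_2=\|\pi_+u\|_2\leq\mu$. They show that every entry $z$ of $g$ or $\eta'$ satisfies
$$\|z\|_8\leq e^{C\cL^3},\qquad\|z\|_2+\|\pa_tz\|_2\lesssim\cL^k,\qquad\|z-\la z\ra\|_2\lesssim\cL^k\mu .$$
Since $\la\bar u_-G_{12}\ra=0$, we have $d=\la\eta_2'\ra$, so $|\pa_td|\lesssim\cL^k$. With $|d|\geq\delta$, this proves \eqref{fbounds}.

Finally, \eqref{polyG} gives $\|\eta+\lambda e_2\|_2\lesssim\cL^k\mu$ and $\|\eta\|_2+\|u\eta\|_2\lesssim\cL^k$. Hence
$$\|u\cN\|_1\lesssim\delta^{-1}\big(\|u\|_2\|\eta\|_2+\|\eta+\lambda e_2\|_2\|u\eta\|_2\big)\lesssim\cL^k\mu,$$
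and we conclude by \eqref{meanY}.
\end{proof}

\section{Control of the defect}\label{secdefect}

For $x\in\R$ and $\lambda\in\Gamma$, let $R(t,x,\lambda)$ solve the linear ordinary differential equation
$$\pa_tR=RY,\qquad R_{|t=0}=\Id .$$
We omit $\lambda$ from the notation. We need the regularity of $Y$ in $x$, and the growth of $R$ on the ray $x=0$.

\begin{lemma}[H\"older regularity of the defect]\label{lemYholder}
For $|h|\leq\rho$,
$$\int_0^T|Y(t,h)-Y(t,0)|\,dt\leq e^{C\cL^3}(1+T)|h|^\alpha .$$
\end{lemma}

\begin{proof}
We use \eqref{structure} and \eqref{Yslow}, and decompose $v^{(j)}$ dyadically. By \eqref{ray4}, \eqref{fixd} and \eqref{fbounds}, the integral over an interval of length at most $1$ is bounded by
$$e^{C\cL^3}\sum_N\min\big(N^{-\frac15},N^2|h|\big)\lesssim e^{C\cL^3}|h|^{\frac1{11}} .$$
Since $\alpha\leq\frac1{15}$, the lemma follows.
\end{proof}

The same argument gives $\int_0^T|Y(t,0)|\,dt\leq e^{C\cL^3}(1+T)$, which would be enough for Theorem \ref{thmT}. For Theorem \ref{thmR} we need the following finer bound.

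\begin{proposition}[Growth of $R$]\label{propR}
There are a universal $k_0\geq3$ and a constant $C_0=C_0(s,A)$ with the following property. Assume that
\begin{equation}\label{small}
C_0\,\rho^{\frac12}\cL^{k_0}\leq1,
\end{equation}
and set
\begin{equation}\label{defLambda}
\Lambda=\delta T+\cL^{k_0}\Big(1+\rho^{\frac12}T+\int_0^T\|u(t)\|_2\,dt\Big).
\end{equation}
Then $|R(t,0)|+|R(t,0)^{-1}|\leq e^{C\Lambda}$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
All matrices are evaluated at $x=0$, and $I$ is any interval in $[0,T]$ with $|I|\leq1$. We call a {\it remainder} a matrix function $Y^\flat(t)$ such that, for all such $I$,
$$\int_I|Y^\flat|\,dt\lesssim\cL^k\Big(\rho^{\frac12}+\int_I\|u\|_2\,dt\Big).$$
By Lemma \ref{lemslow}, $\la Y\ra-\Omega$ is a remainder. Let $H_vf$ be one of the terms of \eqref{Yslow}.

\step{1}{Low and very high frequencies} Let $b=P_{\leq1/\rho}v$, so that $\|b\|_{L^\infty}\lesssim\cL^k$. Write
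$$H_bf=H_b(f-\la f\ra)+\la f\ra H_b1 .$$
The first term is $O(\cL^k\mu)$ by \eqref{fix1} and \eqref{fbounds}. The second is $O(\cL^k\rho^{\frac12})$ in $L^2(I)$ by \eqref{ray0}. So $H_bf$ is a remainder.

By \eqref{ray4} and \eqref{fbounds}, there is a dyadic $N_*>1/\rho$ with $\log N_*\lesssim\cL^3$ such that $\sum_{N>N_*}\|H_{v_N}f\|_{L^2(I)}\leq\rho^{\frac12}$. These frequencies give a remainder as well.

\step{2}{Intermediate frequencies} Let $1/\rho<N\leq N_*$. There are $O(\cL^3)$ such $N$, and $\ell_N\lesssim\cL^3$. Set $V_N=\frac12\pa_x^{-1}v_N$ and $r=(\pa_t-2\pa_x)v$. Then $v_N=\pa_tV_N-\frac12\pa_x^{-1}r_N$, so
$$H_{v_N}f=\pa_t\big(H_{V_N}f\big)-H_{V_N}\pa_tf-\tfrac12H_{\pa_x^{-1}r_N}f .$$
By \eqref{adm}, \eqref{fix1} and \eqref{fbounds}, the last two terms and $H_{V_N}f$ itself are $O(\rho\cL^k)$. The $L^2(I)$-norms of $H_{V_N}f$ and $H_{v_N}f$ are bounded by \eqref{ray1}. We add the contributions of the three terms of \eqref{Yslow} and of their images under $\sharp$. We obtain
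\begin{equation}\label{Ydec}
Y=\Omega+Y^\flat+\sum_{1/\rho<N\leq N_*}\pa_tZ_N,
\end{equation}
where $Y^\flat$ is a remainder and the matrices $Z_N(t)$ satisfy
\begin{equation}\label{Zbounds}
\|Z_N\|_{L^\infty(I)}+N^{\frac12}\|Z_N\|_{L^2(I)}+N^{-\frac12}\|\pa_tZ_N\|_{L^2(I)}\lesssim\rho^{\frac12}\cL^k .
\end{equation}

\step{3}{Normal form} We remove the terms $\pa_tZ_N$ by an ordered product. The summation below is the one used to define Young's integral. If $k_0$ and $C_0$ are large enough, then \eqref{small} gives $\sum_N|Z_N|\leq\frac14$. Let
$$\cP=\prod_{1/\rho<N\leq N_*}(\Id+Z_N),$$
with $N$ increasing from left to right. Then $\cP^{\pm1}=\Id+O(\sum_N|Z_N|)$. Write $\cP=\cP_{<N}(\Id+Z_N)\cP_{>N}$. Then $\pa_t\cP=\sum_N\cP_{<N}(\pa_tZ_N)\cP_{>N}$, and
$$\big|\cP\,\pa_tZ_N-\cP_{<N}(\pa_tZ_N)\cP_{>N}\big|\lesssim|\pa_tZ_N|\sum_{N'\geq N}|Z_{N'}| .$$
By \eqref{Ydec}, the matrix $\tilde R=R\cP^{-1}$ therefore solves
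$$\pa_t\tilde R=\tilde R\,(\cP Y-\pa_t\cP)\cP^{-1}=\tilde R\,(\Omega+\tilde Y),\qquad|\tilde Y|\lesssim|Y^\flat|+\sum_N|Z_N|+\sum_{N\leq N'}|\pa_tZ_N||Z_{N'}| .$$
By \eqref{Zbounds}, $\int_I|\pa_tZ_N||Z_{N'}|\,dt\lesssim\rho\cL^k(N/N')^{\frac12}$. Only the pairs $N\leq N'$ occur, so $\tilde Y$ is a remainder. By \eqref{contour}, the Hermitian part of $\Omega$ is $O(\delta)$. Gronwall's lemma gives
$$\log|\tilde R(t)^{\pm1}|\lesssim1+\delta T+\int_0^T|\tilde Y|\,dt\lesssim\Lambda$$
if $k_0$ is large enough. The exponents $k$ met in this proof do not depend on $k_0$, so $k_0$ is universal.
\end{proof}

\section{The H\"older bound}\label{secHolder}

We now recover the solution from $G$. Note that $\cL^3\leq\Lambda$ and
\begin{equation}\label{logT}
1+T\leq\delta^{-1}e^{\delta T}\leq e^{\Lambda}.
\end{equation}

\begin{proposition}[Comparison of two rays]\label{propHolder}
Assume \eqref{small}. Let $\Theta=1+\|u(T)\|_{\mathcal C^\alpha}$ and $K=2+\|u_0\|_{H^s}$. Then
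\begin{equation}\label{supbound}
\|u_\pm(T)\|_{L^\infty}\lesssim\Theta^{\frac14}
\end{equation}
and, for all $h\in\R$,
\begin{equation}\label{tworays}
|u_+(T,h)-u_+(T,0)|\leq e^{C\Lambda}K^2\,\Theta^{\frac12}|h|^\alpha .
\end{equation}
\end{proposition}

\begin{proof}
\step{1}{Pointwise bounds on $G$} We have $\|u_N(T)\|_{L^\infty}\lesssim\min(1,\Theta N^{-\alpha})$. The same bound holds for $P_Nu_\pm(T)$: for $N=1$ it follows from the $L^2$-bound, and for $N\geq2$ the multipliers are smooth. Since $\frac1p=\frac\alpha4$,
$$\sum_NN^{\frac1p}\min(1,\Theta N^{-\alpha})\lesssim\Theta^{\frac14}.$$
This gives \eqref{supbound}. By \eqref{rows}, each entry of $\lambda(G-\Id)$, or its conjugate, has the form $H_{\bar u}f$ with $\|f\|_p\leq e^{C\cL^3}$. Using \eqref{fixp} and $|\det G|\gtrsim\delta$, we get
\begin{equation}\label{GT}
|G(T,x)^{\pm1}|\leq e^{C\Lambda}\Theta^{\frac14},\qquad|x|\leq\rho .
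\end{equation}
At the initial time, $\|u_N(0)\|_{L^\infty}\lesssim KN^{-2\beta}$ by \eqref{exponents}. Since $\frac1p\leq\beta$, \eqref{fixp} and \eqref{fixd} give, for $|h|\leq\rho$,
\begin{equation}\label{G0}
|G(0,h)^{\pm1}|\leq e^{C\Lambda}K,\qquad|G(0,h)-G(0,0)|\leq e^{C\Lambda}K\sum_N\min(N^{-\beta},N^2|h|)\lesssim e^{C\Lambda}K|h|^\alpha .
\end{equation}

\step{2}{Comparison of the matrices $R$} By \eqref{supbound}, we may assume that $|h|^\alpha\leq e^{-C_1\Lambda}$, where $C_1=C_1(s,A)$ is as large as we wish. In particular $|h|\leq\rho$. The matrix $M(t)=R(t,h)R(t,0)^{-1}$ solves
$$\pa_tM=M\,R(t,0)\big(Y(t,h)-Y(t,0)\big)R(t,0)^{-1},\qquad M(0)=\Id .$$
By Lemma \ref{lemYholder}, Proposition \ref{propR} and \eqref{logT}, the coefficient of this equation has $L^1(0,T)$-norm at most $e^{C\Lambda}|h|^\alpha\leq1$. Hence $|M(T)^{-1}-\Id|\leq e^{C\Lambda}|h|^\alpha$. Let
$$W=R(T,h)^{-1}G(0,h)^{-1}G(0,0)R(T,0).$$
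Since $R(T,h)^{-1}=R(T,0)^{-1}M(T)^{-1}$, Proposition \ref{propR} and \eqref{G0} yield
\begin{equation}\label{W}
|W-\Id|\leq e^{C\Lambda}K^2|h|^\alpha\qquad\text{on }\Gamma .
\end{equation}

\step{3}{The contour integral} Let $\cT(t,x,\lambda)$ solve $\pa_t\cT=\cK\cT$ with $\cT_{|t=0}=\Id$. Since $\cK$ is a traceless polynomial in $\lambda$, the matrices $\cT^{\pm1}$ are entire functions of $\lambda$. By \eqref{defY} and uniqueness for linear differential equations,
$$G(t,x)=\cT(t,x)\,G(0,x)\,R(t,x),\qquad\lambda\in\Gamma .$$
Consequently
$$G(T,h)\,W\,G(T,0)^{-1}=\cT(T,h)\cT(T,0)^{-1},$$
and the integral of this function over $\Gamma$ vanishes. On the other hand, $G(T,h)G(T,0)^{-1}$ is holomorphic in $\C\setminus[-a,a]$ by Lemma \ref{lemdet}. By \eqref{infinity}, its integral over $\Gamma$ is $2\pi i(U(T,h)-U(T,0))$. Subtracting, we find
$$U(T,h)-U(T,0)=\frac1{2\pi i}\oint_\Gamma G(T,h)\,(\Id-W)\,G(T,0)^{-1}\,d\lambda .$$
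The upper right entry of $U$ is $\pi_+u=u_+-\la u_+\ra$. So \eqref{tworays} follows from \eqref{GT} and \eqref{W}.
\end{proof}

\section{Decay along light rays on the line}\label{secdecay}

In this section $\X=\R$, and we estimate the integral in \eqref{defLambda}. The argument is a nonlocal version of the flux estimates for the one-dimensional wave equation, see \cite{LT,WY}.

\begin{proposition}[Averaged decay]\label{propdecay}
Let $T\geq8$. Set $\tau=T^{-\frac16}$ if $\sigma=1$ or $\|u_0\|_{L^2}\leq m_0$, where $m_0>0$ is a small universal constant. Set $\tau=(\log T)^{-\frac12}$ otherwise. Then
$$\int_0^T\|u(t)\|_2\,dt\lesssim(\tau/\rho)^{\frac14}\,T .$$
\end{proposition}

\begin{proof}
Let $L\in[T^{\frac13},T^{\frac23}]$ be dyadic. Set $\psi(x)=\arctan(x/L)$ and $\phi=L\psi'=(1+x^2/L^2)^{-1}$, and
$$\cV=\int\phi|u|^4dx,\qquad\cV_-=\int\phi|u_-|^4dx,\qquad\cD=2\int\phi\,\big||D|^{\frac12}u_-\big|^2dx .$$
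We denote by $\av$ the average over $t\in[0,T]$. Since $d\omega\leq\rho^{-1}\phi\,dx$, we have $\|u\|_2\leq\|u\|_4\leq(\cV/\rho)^{\frac14}$. So it suffices to prove that, for one value of $L$,
\begin{equation}\label{goal}
\av\,\cV\lesssim\tau .
\end{equation}

\step{1}{Commutators} Let $\gamma(\xi)=|\xi|-\xi$, so that $w=\gamma(D)u$. For a function $b(\xi,\xi')$, define $\Op(b)$ by
$$\widehat{\Op(b)f}(\xi)=\frac12\int e^{-L|\xi-\xi'|}b(\xi,\xi')\hat f(\xi')\,d\xi' .$$
Then $\Op(1)$ is the multiplication by $\psi'$. By Young's inequality, $\|\Op(b)\|_{L^2\to L^2}\lesssim L^{-2}$ if $|b|\lesssim|\xi-\xi'|$. We have
$$\mathcal C:=i[\gamma(D),\psi]=\Op(c),\qquad c(\xi,\xi')=\frac{\gamma(\xi)-\gamma(\xi')}{\xi-\xi'} .$$
The function $c$ equals $-2$ if $\xi,\xi'<0$, and $0$ if $\xi,\xi'>0$. In the other cases, $-2\leq c\leq0$ and $|\xi-\xi'|=|\xi|+|\xi'|$. It follows that $\frac{\xi+\xi'}2c$ and $-\frac12\gamma(\xi)c$ are both equal to $\sqrt{\gamma(\xi)\gamma(\xi')}+O(|\xi-\xi'|)$. Hence
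\begin{equation}\label{comm1}
L(\mathcal Cu,Du)=\cD+O(L^{-1}),\qquad L(\mathcal Cu,w)=-2\cD+O(L^{-1}).
\end{equation}
It also follows that
\begin{equation}\label{comm2}
\mathcal Cu=-2\psi'u_-+\mathcal E,\qquad|\hat{\mathcal E}(\xi)|\leq\eps_L\,e^{-L|\xi|},\qquad\eps_L:=\int e^{-L|\xi|}|\hat u|\,d\xi\lesssim L^{-\frac12}.
\end{equation}
In particular, $\|\mathcal E\|_{L^\infty}\lesssim L^{-\frac32}$ and $|(\mathcal E,u)|\lesssim\eps_L^2$.

\step{2}{Flux identities} Consider
$$\mathcal I_0=(\psi u,u),\qquad\mathcal I_1=(\psi u,Du),\qquad\mathcal I_2=\frac12(\psi u,w)+\frac\sigma4\int\psi|u|^4dx .$$
These quantities are $O(1)$, because the multiplication by $\psi$ is bounded on $H^{\frac12}$ uniformly in $L\geq1$. From \eqref{moving} we compute
$$\frac{d\mathcal I_0}{dt}=(\mathcal Cu,u),\qquad\frac{d\mathcal I_1}{dt}=(\mathcal Cu,Du)+\frac\sigma2\int\psi'|u|^4dx,$$
$$\frac{d\mathcal I_2}{dt}=\Big(\psi\,i\pa_tu+\frac12[\gamma(D),\psi]u,\pa_tu\Big)=\frac12(\mathcal Cu,w+\sigma F).$$
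We multiply by $L$ and average in time. We use \eqref{comm1}, \eqref{comm2}, $\|F\|_{L^1}\lesssim1$ and $L/T+L^{-\frac12}\lesssim T^{-\frac16}$. This gives
\begin{align}
\av\int\phi|u_-|^2dx&\lesssim\av(L\eps_L^2)+T^{-\frac16},\label{flux0}\\
\av\,\cD+\frac\sigma2\av\,\cV&=O(T^{-\frac16}),\label{flux1}\\
\av\,\cD+\sigma\,\av(\phi u_-,F)&=O(T^{-\frac16}).\label{flux2}
\end{align}
If $\sigma=1$, then \eqref{flux1} proves \eqref{goal}. Let $\sigma=-1$. We subtract \eqref{flux2} from \eqref{flux1} and use $|(\phi u_-,F)|\leq\cV^{\frac34}\cV_-^{\frac14}$. We obtain
\begin{equation}\label{VV}
\av\,\cV\leq c_1\,\av\,\cV_-+O(T^{-\frac16}).
\end{equation}
Here and in the next step, the constants $c_i$ are universal.

\step{3}{Small mass} Let $\chi_n(x)=\chi(x/L-n)$ for $n\in\mathbb Z$. The commutator $[|D|^{\frac12},\chi_n]$ has norm $O(L^{-\frac12})$ on $L^2$, since $||\xi|^{\frac12}-|\xi'|^{\frac12}|\leq|\xi-\xi'|^{\frac12}$. By the Gagliardo--Nirenberg inequality,
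$$\cV_-\leq c_2\sum_n\frac{\|\chi_nu_-\|_{L^4}^4}{1+n^2}\leq c_3\|u_0\|_{L^2}^2\sum_n\frac{\||D|^{\frac12}(\chi_nu_-)\|_{L^2}^2}{1+n^2}\leq c_4\|u_0\|_{L^2}^2\,\cD+O(L^{-1}).$$
By \eqref{flux1}, $\av\,\cD=\frac12\av\,\cV+O(T^{-\frac16})$. If $c_1c_4m_0^2\leq1$, then \eqref{VV} gives \eqref{goal}.

\step{4}{Arbitrary mass} By the Cauchy--Schwarz inequality,
$$L\eps_L^2\lesssim\int(L|\xi|)^{\frac12}e^{-L|\xi|}|\hat u|^2d\xi .$$
So the sum of $L\eps_L^2$ over all dyadic $L$ is $O(1)$. We can therefore choose a dyadic $L\in[T^{\frac13},T^{\frac23}]$ with $\av(L\eps_L^2)\lesssim1/\log T$. Moreover,
$$\cV_-\leq\Big(\int\phi|u_-|^2dx\Big)^{\frac12}\|u_-\|_{L^6}^3 .$$
Now \eqref{flux0} and \eqref{VV} give \eqref{goal}.
\end{proof}

\section{Energy estimates}\label{secenergy}

We return to the original variables of \eqref{hw}.

\subsection{From H\"older to Sobolev norms}
The next estimate is a dyadic version of the modified energy method of \cite{OV,Th}. What matters is that it is polynomial in the H\"older norm.

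\begin{proposition}[Polynomial control of Sobolev norms]\label{propenergy}
Let $\Theta_*=1+\sup_{[0,T]}\|u\|_{\mathcal C^\alpha}$. Then
$$\sup_{[0,T]}\|u\|_{H^s}\lesssim\|u_0\|_{H^s}+\big((1+T)\Theta_*\big)^C .$$
\end{proposition}

\begin{proof}
We use the standard commutator bound
\begin{equation}\label{commN}
\|[m(D/N),b]\|_{L^2\to L^2}\lesssim N^{-1}\|\pa_xb\|_{L^\infty}
\end{equation}
for fixed functions $m\in\mathcal C_c^\infty(\R)$.

\step{1}{Paralinearization} Let $N\geq16$, $v=P_{\leq\sqrt N}u$ and $z=u-P_{\leq N/16}u$. Then
$$\|v\|_{L^\infty}\lesssim\Theta_*,\qquad\|u-v\|_{L^\infty}+\|z\|_{L^\infty}\lesssim\Theta_*N^{-\frac\alpha2},\qquad\|\pa_xv\|_{L^\infty}+\|\pa_tv\|_{L^\infty}\lesssim\Theta_*^3N^{\frac12}.$$
We have $P_Nz=u_N$ and $P_N(|u-z|^2(u-z))=0$. Pointwise,
$$|u|^2u-|u-z|^2(u-z)=2|v|^2z+v^2\bar z+O\big(\Theta_*^2N^{-\frac\alpha2}|z|\big).$$
With \eqref{commN}, this gives
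\begin{equation}\label{para}
i\pa_tu_N=|D|u_N+\sigma\big(2|v|^2u_N+v^2\bar u_N\big)+\mathcal R_N,\qquad\|\mathcal R_N\|_{L^2}\lesssim\Theta_*^4N^{-\frac\alpha2}\|z\|_{L^2}.
\end{equation}
Hence
$$\frac d{dt}\|u_N\|_{L^2}^2=2\sigma\Im\int v^2\bar u_N^2\,dx+O\big(\Theta_*^4N^{-\frac\alpha2}\|z\|_{L^2}^2\big).$$

\step{2}{Modified energy} Let $q_N=\Re\int v^2\,\bar u_N\,|D|^{-1}\bar u_N\,dx$. Then $|q_N|\lesssim\Theta_*^2N^{-1}\|u_N\|_{L^2}^2$. By \eqref{para},
\begin{align*}
\frac{dq_N}{dt}&=-\Im\int v^2\big(\bar u_N^2+(|D|\bar u_N)(|D|^{-1}\bar u_N)\big)dx+O\big(\Theta_*^6N^{-\frac12}\|z\|_{L^2}^2\big)\\
&=-2\Im\int v^2\bar u_N^2\,dx+O\big(\Theta_*^6N^{-\frac12}\|z\|_{L^2}^2\big).
\end{align*}
In the last line we used \eqref{commN}: on the spectrum of $\bar u_N$, the operator $|D|$ coincides with $Nm(D/N)$ for an even $m\in\mathcal C_c^\infty$. Let $S_*=\sup_{[0,T]}\|u\|_{H^s}$. Since $\|z\|_{L^2}\lesssim N^{-s}S_*$,
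$$\Big|\frac d{dt}\big(\|u_N\|_{L^2}^2+\sigma q_N\big)\Big|\lesssim\Theta_*^6N^{-2s-\frac\alpha2}S_*^2 .$$
Let $N_0\geq C\Theta_*^2$, so that $|q_N|\leq\frac12\|u_N\|_{L^2}^2$ for $N\geq N_0$. We integrate in time and sum over $N\geq N_0$. For lower frequencies we use \eqref{apriori}. We obtain
$$S_*^2\lesssim\|u_0\|_{H^s}^2+N_0^{2s}+T\Theta_*^6N_0^{-\frac\alpha2}S_*^2 .$$
The last term is absorbed for $N_0=(C(1+T)\Theta_*^6)^{\frac2\alpha}$ with $C$ large.
\end{proof}

\subsection{Proof of Theorems \ref{thmT} and \ref{thmR}}\

\step{1}{A general bound} Let $(\delta,\rho)$ satisfy \eqref{small}, with $\delta=1$ if $\X=\T$. Set
$$\Lambda_*=\delta T+\cL^{k_0}\Big(1+\rho^{\frac12}T+\sup_{x_0\in\R,\ \pm}\int_0^T\|u(t,x_0\pm t+\cdot)\|_2\,dt\Big).$$
Fix $T'\in[0,T]$ and let $\Theta=1+\|u(T')\|_{\mathcal C^\alpha}$. We apply Proposition \ref{propHolder} on $[0,T']$, for every $x_0$. This bounds the H\"older seminorm of $u_+(T')$. We also apply it to the solution $u(t,-x)$, which bounds the seminorm of $u_-(T')$. With \eqref{supbound}, we get
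$$\Theta\leq e^{C\Lambda_*}(2+\|u_0\|_{H^s})^2\,\Theta^{\frac12}.$$
Since $\Theta$ is finite, it follows that $\Theta_*\leq e^{C\Lambda_*}(2+\|u_0\|_{H^s})^4$. By Proposition \ref{propenergy} and \eqref{logT},
\begin{equation}\label{final}
\|u(T)\|_{H^s}\leq(2+\|u_0\|_{H^s})^C\,e^{C\Lambda_*}.
\end{equation}

\step{2}{The circle} Take $\delta=1$, and take $\rho=\rho(s,A)$ so small that \eqref{small} holds. By \eqref{adm}, $\Lambda_*\lesssim1+T$. So \eqref{final} proves Theorem \ref{thmT}. The same choice is possible on the line, and it proves Theorem \ref{thmR} for $T\lesssim1$.

\step{3}{The line} Let $T$ be large, and let $\tau$ be as in Proposition \ref{propdecay}. Choose a dyadic $\rho$, and $\delta$, such that
$$\tfrac12\tau^{\frac13}<\rho\leq\tau^{\frac13},\qquad\delta^{k_0+1}=\tau^{\frac16}.$$
Then $\cL\lesssim\delta^{-1}$ and $\rho^{\frac12}\cL^{k_0}\lesssim\delta$. Hence \eqref{small} holds once $T$ exceeds a constant depending only on $s$ and $A$. We apply Proposition \ref{propdecay} to $u(t,x)$ and to $u(t,-x)$. Since $\tau^{\frac16}T\geq1$, we get
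$$\Lambda_*\lesssim\delta T+\delta^{-k_0}\big(1+\tau^{\frac16}T\big)\lesssim\delta T .$$
In the first case of Theorem \ref{thmR}, $\delta=T^{-\kappa}$ with $\kappa=\frac1{36(k_0+1)}$. Otherwise $\delta=(\log T)^{-3\kappa}$. Both bounds now follow from \eqref{final}. \qed

\appendix
\section{The resolvent in $L^q$}\label{appres}

We prove the second bound in \eqref{resolvent} when $\X=\R$. Let $q\in\{4,p\}$.

\step{1}{Finite rank approximation} The map $f\mapsto\sqrt{\rho/\pi}\,f/(x+i\rho)$ is unitary from $L^2(d\omega)$ to $L^2(\R)$. So \eqref{kernel} gives
$$\|H_{\bar u}\|_{HS}^2\leq\frac1{4\pi^2}\iint_{\R^2}\frac{|u(y)-u(x)|^2}{|y-x|^2}\,dx\,dy\lesssim\|u\|_{H^{\frac12}}^2\lesssim1 .$$
We apply (H2) to $b=\bar u$, with $n$ of size $C\delta^{-2}$. This gives $\cH=\cH_1+\cH_2$, where $\cH_1$ has rank at most $2n$ and $\|\cH_2\|_{X_q\to X_q}+\|\cH_2\|_{X_2\to X_2}\leq\delta/2$. By \eqref{defa}, $\|\cH_1\|_{X_q\to X_q}\lesssim1$. Since $|\lambda|\geq\delta$, the inverse of $\lambda-\cH_2$ on $X_q$ has norm at most $2/\delta$. Write
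$$\lambda-\cH=(\lambda-\cH_2)(1-\Phi),\qquad\Phi=(\lambda-\cH_2)^{-1}\cH_1 .$$
On $X_q$, the operator $\Phi$ has rank at most $2n$ and norm $O(\delta^{-1})$.

\step{2}{Inversion of $1-\Phi$} Suppose that $\Phi f=\nu f$ with $0\neq f\in X_q\subset X_2$. Then
$$\delta\|f\|_2\leq\|(\lambda-\cH)f\|_2=|1-\nu|\,\|(\lambda-\cH_2)f\|_2\lesssim|1-\nu|\,\|f\|_2 .$$
So $|1-\nu|\gtrsim\delta$. We apply the Cayley--Hamilton theorem on the range of $\Phi$. It gives $\prod_{j=1}^m(\Phi-\nu_j)=0$, where $m\leq2n+1$ and each $\nu_j$ is zero or an eigenvalue of $\Phi$. A telescoping sum then shows that
$$(1-\Phi)^{-1}=\sum_{j=1}^m\frac1{1-\nu_j}\prod_{l<j}\frac{\Phi-\nu_l}{1-\nu_l}.$$
The norm of this operator on $X_q$ is at most $m(C\delta^{-2})^m\leq e^{C\delta^{-3}}$. This proves \eqref{resolvent}.

\end{document}
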